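\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\eps}{\epsilon}
\newcommand{\crit}{2^\star}
\newcommand{\ua}{u_\alpha}
\newcommand{\zai}{z_{\alpha,i}}
\newcommand{\zaj}{z_{\alpha,j}}
\newcommand{\mai}{\mu_{\alpha,i}}
\newcommand{\maj}{\mu_{\alpha,j}}
\newcommand{\PL}{\mathcal{P}_L}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}

\title[Multiscale control without energy bounds]{Multiscale control without energy bounds for high order critical equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J30, Secondary 35B33, 35B44, 35B45, 58J05}
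\keywords{critical elliptic equations, pointwise estimates, unbounded energy, sign-changing solutions}

\begin{document}

\begin{abstract}
We consider solutions, possibly sign-changing, of $\Delta_g^ku+\hbox{lot}=|u|^{\crit-2}u$ on a closed manifold. We control $u$ and its derivatives pointwise by a constant plus a sum of $N\leq C\int|u|^{\crit}$ standard peaks. The constants depend only on the manifold, on $k$ and on an $L^\infty$ bound for the lower order coefficients: no energy bound and no coercivity are assumed. If every peak is required to have weight at least $\eps$, the factor in front of the sum is $CN^{\kappa\eps^{\crit-2}}$. Solutions concentrating along a Cantor set show that this exponent is optimal up to the value of $\kappa$.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

Throughout, $(M,g)$ is a closed connected smooth Riemannian $n$-manifold, $k$ is an integer with $2\leq 2k<n$, and $\crit:=\frac{2n}{n-2k}$. Our subject is the equation
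\begin{equation}\label{eq:u}
Pu=|u|^{\crit-2}u\hbox{ in }M,\qquad P=\Delta_g^k+\sum_{l=0}^{2k-1}A^{(l)}\star\nabla^l,
\end{equation}
where $\Delta_g:=-\hbox{div}_g\nabla$ and $\star$ is the contraction of tensors. We write $P\in\PL$ when the tensor fields $A^{(l)}$ are measurable and $\Vert A^{(l)}\Vert_\infty\leq L$. Solutions are taken in $\XX:=\bigcap_{q<\infty}W^{2k,q}(M)\subset C^{2k-1}(M)$, and their energy is
$$E(u):=\int_M|u|^{\crit}\,dv_g.$$
Concentration is modeled on the solutions
\begin{equation}\label{eq:bubble}
U_{\mu,X_0}(X):=a_{n,k}\left(\frac{\mu}{\mu^2+|X-X_0|^2}\right)^{\frac{n-2k}{2}}\quad\hbox{of}\quad\Delta_\xi^kU=|U|^{\crit-2}U\hbox{ in }\rn,
\end{equation}
where $\xi$ denotes the flat metric and $a_{n,k}>0$ is a normalizing constant.

Robert \cite[Theorem 1.1]{robert} considered blowing-up solutions $(\ua)_\alpha$ of \eqref{eq:u} for symmetric, uniformly coercive operators $P_\alpha$ whose coefficients converge in H\"older norms. Assuming that $E(\ua)$ is bounded, he proved that, along a subfamily,
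\begin{equation}\label{est:robert}
|\ua(x)|\leq C\Vert u_\infty\Vert_\infty+C\sum_{i=1}^N\left(\frac{\mai}{\mai^2+d_g(x,\zai)^2}\right)^{\frac{n-2k}{2}}.
\end{equation}
Here $u_\infty$ is the weak limit, $\mai=|\ua(\zai)|^{-\frac{2}{n-2k}}$, the rescaling of $\ua$ at each $(\zai,\mai)$ has a nonzero limit, and $C$ depends on the family. We remove the energy bound and the coercivity from this result, and we determine how the constant depends on the energy.

To do so, we need a quantitative substitute for the nonvanishing of the rescaled limits. If $|u(z)|\geq1$, we define the scale, the peak and the weight of $u$ at $z$ by
\begin{gather*}
\mu(z):=|u(z)|^{-\frac{2}{n-2k}},\qquad W_z(x):=\frac{\mu(z)^{\frac{n-2k}{2}}}{(\mu(z)+d_g(x,z))^{n-2k}},\\
\vartheta(z):=\min\left\{1,\ \frac{1}{\mu(z)^n}\int_{B_{\mu(z)}(z)}\frac{|u|}{|u(z)|}\,dv_g\right\}.
\end{gather*}
We call $z$ an \emph{$\eps$-concentration point} if $\vartheta(z)\geq\eps$. Our main estimate only uses the inequality
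\begin{equation}\label{ineq:u}
|Pu|\leq L|u|^{\crit-1}\hbox{ a.e. in }M,\qquad P\in\PL,\quad u\in\XX.
\end{equation}

\begin{theorem}\label{th:main}
Fix $L,D\geq1$. There are $\eps_0\in(0,1)$ and $\kappa>0$ depending only on $(M,g),k,L$, and $C>0$ depending only on $(M,g),k,L,D$, with the following property. For every $u$ satisfying \eqref{ineq:u} and every $\eps\in(0,\eps_0]$, there are $\eps$-concentration points $z_1,\dots,z_N$, with scales $\mu_i:=\mu(z_i)$, such that
\begin{equation}\label{est:count}
0\leq N\leq CE(u),\qquad\frac{(\mu_i+\mu_j+d_g(z_i,z_j))^2}{\mu_i\mu_j}\geq D\hbox{ for }i\neq j,
\end{equation}
and, for all $x\in M$ and $0\leq l<2k$,
\begin{equation}\label{est:main}
|\nabla^lu(x)|\leq C\min\{1,\Vert u\Vert_1\}+CN^{\kappa\eps^{\crit-2}}\sum_{i=1}^N\frac{\mu_i^{\frac{n-2k}{2}}}{(\mu_i+d_g(x,z_i))^{n-2k+l}}.
\end{equation}
In particular, the factor $N^{\kappa\eps^{\crit-2}}$ can be deleted when
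\begin{equation}\label{choice:eps}
\eps=\eps_0\big(\ln(e+E(u))\big)^{-\frac{n-2k}{4k}}.
\end{equation}
\end{theorem}

If peaks of small weight are allowed, the sum can be replaced by a maximum.

\begin{theorem}\label{th:max}
There is $C=C(M,g,k,L)$ such that, for every $u$ satisfying \eqref{ineq:u}, there are $N'\leq CE(u)$ points $y_i$ with $|u(y_i)|\geq1$ and
\begin{equation}\label{est:max}
|u|\leq C\Big(\min\{1,\Vert u\Vert_1\}+\max_{1\leq i\leq N'}\vartheta(y_i)W_{y_i}\Big)\hbox{ in }M.
\end{equation}
If moreover $Pu\geq0$ and $P$ has a Green's function with $L^{-1}\leq d_g(x,y)^{n-2k}G(x,y)\leq L$, then the reverse inequality holds with $C^{-1}$ in place of $C$.
\end{theorem}

Integrating \eqref{est:max} gives $E(u)\leq C(1+N')$, so the linear count cannot be improved. We next turn to families of solutions. We let $\Vert P-P'\Vert$ be the sum of the $L^\infty$ norms of the coefficients of $P-P'$.

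\begin{theorem}\label{th:family}
Let $P_\alpha,P_\infty\in\PL$ satisfy $\Vert P_\alpha-P_\infty\Vert\to0$. Let $\ua\in\XX$ solve $P_\alpha\ua=|\ua|^{\crit-2}\ua$, with $\ua\to u_\infty$ in $L^1(M)$. Let $\zai$, $1\leq i\leq N_\alpha$, be given by Theorem \ref{th:main} with $D=1$ and \eqref{choice:eps}, and let $\mai$ be their scales. Then, for $\alpha$ large, $x\in M$ and $0\leq l<2k$,
\begin{equation}\label{est:family}
|\nabla^l\ua(x)|\leq C\tau_\alpha+C\sum_{i=1}^{N_\alpha}\frac{\mai^{\frac{n-2k}{2}}}{(\mai+d_g(x,\zai))^{n-2k+l}},
\end{equation}
with $C$ independent of $\alpha$, in each of the following cases:
\begin{itemize}
\item[(i)] $u_\infty\not\equiv0$ or $\ker P_\infty=\{0\}$, and $\tau_\alpha:=\Vert u_\infty\Vert_1$;
\item[(ii)] $u_\infty\equiv0$, $P_\infty$ is symmetric, and
$$\tau_\alpha:=\Vert P_\alpha-P_\infty\Vert^{\frac{1}{\crit-2}}+\Big(\sum_i\mai^{\frac{n-2k}{2}}\Big)^{\frac{1}{\crit-1}}.$$
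\end{itemize}
Suppose in addition that $E(\ua)$ is bounded. Then, up to extraction, the convergence in $L^1$ is automatic, and the points in \eqref{est:family} can be modified so that $N_\alpha$ is constant, $\mai\to0$, and:
\begin{itemize}
\item[(a)] for $i\neq j$, the ratio $d_g(\zai,\zaj)/\mai$ has a limit in $(0,+\infty]$, and $\maj=o(\mai)$ when this limit is finite;
\item[(b)] $\mai^{\frac{n-2k}{2}}\ua(\exp_{\zai}(\mai\cdot))$ converges in $C^{2k-1}_{loc}(\rn-S_i)$ to a nonzero solution $U_i\in D_k^2(\rn)\cap C^{2k}(\rn)$ of the equation in \eqref{eq:bubble}, where $S_i$ is the set of finite limits of $\mai^{-1}\exp_{\zai}^{-1}(\zaj)$, $j\neq i$;
\item[(c)] $u_\infty\in\XX$, and $\ua\to u_\infty$ in $C^{2k-1}_{loc}$ away from the limits of the $\zai$.
\end{itemize}
If the coefficients are bounded in a H\"older space, then $u_\infty\in C^{2k}(M)$ and these convergences hold in $C^{2k}_{loc}$.
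\end{theorem}

Here $D_k^2(\rn)$ is the completion of $C_c^\infty(\rn)$ for $\Vert\nabla^k\cdot\Vert_2$. Coercive operators are injective, so the bounded-energy part of (i) contains \cite[Theorem 1.1]{robert}. An example in Section \ref{sec:family} shows, for $n\geq6k$, that \eqref{est:robert} can fail in the presence of a kernel and that the bound in (ii) is attained.

One would like to have simultaneously a constant independent of the energy and weights bounded below independently of the energy. This is impossible, and the exponent in \eqref{est:main} has the right order.

\begin{theorem}\label{th:sharp}
On the round sphere $\mathbb{S}^n$, let $P_0:=\prod_{j=1}^k\big(\Delta_g+\frac{(n+2j-2)(n-2j)}{4}\big)$. There are $c,\sigma>0$, depending only on $n,k$, such that for every $\eps\in(0,1)$ there are smooth functions $\ua>0$ and $0\leq h_\alpha,K_\alpha\leq1$ with
$$P_0\ua+h_\alpha\ua=K_\alpha\ua^{\crit-1},\quad E(\ua)\to+\infty,\quad h_\alpha\to h_\infty\hbox{ and }K_\alpha\to1\hbox{ in }C^{0,\sigma},$$
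and with the following property for $\alpha$ large. If $z_1,\dots,z_N$ are any $\eps$-concentration points of $\ua$ such that $\ua\leq C_\alpha(1+\sum_iW_{z_i})$, then
\begin{equation}\label{est:lower}
C_\alpha\left(1+\frac{N}{E(\ua)}\right)\geq E(\ua)^{c\,\eps^{\crit-2}}.
\end{equation}
If $n>6k$, one can take $K_\alpha\equiv1$. If $n>2k+4$, one can take $K_\alpha\equiv1$ after adding to $P_0+h_\alpha$ an operator of order $2k-2$ whose coefficients tend uniformly to $0$.
\end{theorem}

Thus, up to the value of $\kappa$, Theorem \ref{th:main} is optimal for \eqref{ineq:u} in every dimension and for \eqref{eq:u} when $n>2k+4$. When $n>6k$, it is optimal even for positive solutions and for the operators of \cite{robert}. We do not know whether the power of $N$ is needed for the exact equation \eqref{eq:u} when $n\leq2k+4$.

\smallskip\noindent For $k=1$ and bounded energy, \eqref{est:robert} goes back to Druet-Hebey-Robert \cite{DHR} for positive solutions. Premoselli \cite{premoselli} treated sign-changing solutions and noncoercive operators $\Delta_g+h_\alpha$. His theorem gives the bound on $|\ua|$ of case (i) in that setting, and a bound with $\tau_\alpha=1$ in the presence of a kernel. For $k>1$, one peak was studied by Robert \cite{robert:loc} and several peaks in \cite{robert}. Carletti-Premoselli \cite{CP} recently obtained pointwise estimates up to the boundary on Euclidean domains, for all $k$ and allowing a kernel. The papers \cite{premoselli,CP} also estimate the difference between $\ua$ and its bubble tree, a question that we do not address.

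\smallskip\noindent All these results assume bounded energy, and it is pointed out in \cite{CP} that no blow-up analysis was available for sign-changing solutions without this assumption. Yet families of unbounded energy exist: see Ding \cite{ding} and Bartsch-Schneider-Weth \cite{BSW} for sign-changing solutions, and Gong-Li \cite{GL} for positive ones.

\smallskip\noindent As in \cite{DHR,robert}, we start by showing that $|u|^{\crit-2}$ is a small Hardy potential away from finitely many points. The smallness needed for the Green's function estimates of \cite{robert} depends on the number of points, so we continue differently. We use the Hardy bound only on annuli, which gives Theorem \ref{th:max}. We then apply Hedberg's splitting of a Riesz potential \cite{hedberg}. It shows that, wherever $u$ is not already controlled by a peak of weight at least $\eps$ or by $\Vert u\Vert_1$,
$$|u|^{\crit-1}\leq C\eps^{\crit-2}\MM(|u|^{\crit-1}),$$
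where $\MM$ is the maximal operator. Barriers for this inequality are Muckenhoupt $A_1$ weights. The $A_1$ constant of a sum is at most the largest constant of its terms, and this is why the number of peaks does not matter.

\section{Preliminary material and notations}

We write $d:=d_g$, we omit $dv_g$ from integrals, and we set
$$m:=\frac{n-2k}{2},\quad p:=\crit-1,\quad\hbox{so that}\quad m(p-1)=2k,\quad mp=n-m.$$
Unless stated otherwise, $c,C$ are positive constants depending only on $(M,g),k,L$, and $a\asymp b$ means $ca\leq b\leq Ca$. Empty sums and maxima are $0$. Balls of radius $r$ have volume at most $Cr^n$, and at least $cr^n$ if $r\leq1$. For $f\geq0$ and $1\leq a\leq2k$, let
$$I_af(x):=\int_Md(x,\cdot)^{a-n}f,\qquad\MM f(x):=\sup_{r>0}r^{-n}\int_{B_r(x)}f.$$
Summing over dyadic annuli gives Hedberg's inequality
\begin{equation}\label{hedberg}
\int_{B_r(x)}d(x,\cdot)^{a-n}f\leq Cr^a\MM f(x)\hbox{ for all }r>0.
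\end{equation}

\begin{lemma}\label{lem:int}
Let $z\in M$, $\mu\geq0$ and $\varrho:=\mu+d(\cdot,z)$.
\begin{itemize}
\item[(i)] If $0\leq f\leq A\varrho^{-n}$ and $\int_Mf\leq A$, then $\MM f\leq CA\varrho^{-n}$ and $I_af\leq CA\varrho^{a-n}$.
\item[(ii)] If $0<\lambda\leq m$, then $\MM(\varrho^{\lambda-n})\leq C\lambda^{-1}\varrho^{\lambda-n}$ and $I_{2k}(\varrho^{\lambda-n})\leq C\lambda^{-1}\varrho^{\lambda-2m}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $x$. For $y\in B_{\varrho(x)/2}(x)$ we have $\varrho(y)\geq\varrho(x)/2$, and we use the pointwise bound on the integrand. Outside this ball, $3d(x,y)\geq\max\{\varrho(x),\varrho(y)\}$. There we use $\int f\leq A$ for (i), and for (ii) we use
\begin{equation}\label{int:rho}
\int_{\{\varrho\leq t\}}\varrho^{\lambda-n}\leq C\lambda^{-1}t^\lambda,\qquad\int_{\{\varrho\geq t\}}\varrho^{\lambda-n-2m}\leq Ct^{\lambda-2m},
\end{equation}
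which follow by dyadic summation.
\end{proof}

The operator $P$ enters the proof of Theorem \ref{th:main} only through the next lemma, which is proved in Section \ref{sec:lemma}.

\begin{lemma}\label{lem:mean}
There are $C>0$ and $r_0\in(0,1)$, smaller than the injectivity radius, such that the following holds for $P\in\PL$, $v\in\XX$, $x\in M$, $0<r\leq r_0$ and $0\leq l<2k$.
\begin{itemize}
\item[(i)] $\displaystyle|\nabla^lv(x)|\leq Cr^{-n-l}\int_{B_r(x)}|v|+C\int_{B_r(x)}d(x,\cdot)^{2k-l-n}|Pv|$.
\item[(ii)] If $|Pv|\leq r^{-2k}|v|$ in $B_r(x)$, the last integral can be omitted.
\item[(iii)] If $v$ is supported in a ball of radius $r_0$, then $|v|\leq CI_{2k}|Pv|$.
\end{itemize}
\end{lemma}

In Sections \ref{sec:exhaust} and \ref{sec:strong}, $u\not\equiv0$ satisfies \eqref{ineq:u}; the case $u\equiv0$ is trivial. We set
$$\beta:=\min\{1,\Vert u\Vert_1\},\quad\Theta(x,r):=r^{m-n}\int_{B_r(x)}|u|,\quad\theta(x,r):=\min\{1,\Theta(x,r)\}.$$
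Thus $\vartheta(z)=\theta(z,\mu(z))$. We will use freely that
\begin{align*}
&\theta(x,r)\leq(r'/r)^n\theta(x',r')&&\hbox{if }B_r(x)\subset B_{r'}(x')\hbox{ and }r\leq r',\\
&r^{-m}\theta(x,r)\leq C\beta&&\hbox{if }r\geq cr_0.
\end{align*}

\section{Exhaustion of the concentration scales: proof of Theorem \ref{th:max}}\label{sec:exhaust}

The goal of this section is Proposition \ref{prop:max}, a version of \eqref{est:max} for averages at all scales.

\medskip\noindent{\bf Step 1: A first family of balls.}

\begin{lemma}\label{lem:net}
For $\eta\in(0,1)$, there is a set $\NN\subset M\times(0,r_0]$ with $\#\NN\leq C\eta^{-\crit}E(u)$, such that $\Theta\geq2^{-n}\eta$ on $\NN$ and
\begin{equation}\label{net}
r\leq r_0,\ \Theta(x,r)\geq\eta\ \Longrightarrow\ \exists(y,t)\in\NN:\ r\leq t<2r,\ d(x,y)\leq t.
\end{equation}
Let $R(x):=\min\big(\{r_0\}\cup\{t+d(x,y):(y,t)\in\NN\}\big)$. If $\eta$ is small enough, then
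\begin{equation}\label{hardy}
|u|\leq C_1\eta R^{-m}\hbox{ in }M,
\end{equation}
where $C_1$ does not depend on $\eta$.
\end{lemma}

\begin{proof}
For $j\geq0$, let $t_j:=2^{-j}r_0$ and let $Y_j$ be a maximal $t_j$-separated subset of $\{\Theta(\cdot,t_j)\geq2^{-n}\eta\}$. Then $\NN:=\bigcup_jY_j\times\{t_j\}$ satisfies \eqref{net}. For $c$ small and $y\in Y_j$, at least half of $\int_{B_{t_j}(y)}|u|$ comes from the set $\{|u|>c\eta t_j^{-m}\}$. For fixed $j$ these balls have bounded overlap. Since $n-m=mp$, we get
$$\#\NN\leq\frac{C}{\eta}\int_M|u|\sum_{j:\ c\eta t_j^{-m}<|u|}t_j^{-mp}\leq C\eta^{-1-p}E(u).$$

The function $R$ is positive and $1$-Lipschitz. Let $x$ maximize $R^m|u|$. Then $|u|\leq2^m|u(x)|$ in $B_{R(x)/2}(x)$. With $r:=\min\{R(x)/4,c_1|u(x)|^{-1/m}\}$, Lemma \ref{lem:mean}(i) gives
$$|u(x)|\leq Cr^{-m}\Theta(x,r)+Cc_1^{2k}|u(x)|.$$
We fix $c_1$ so small that the last term is absorbed. We have $\Theta(x,r)<\eta$, since otherwise \eqref{net} would give $R(x)<4r$. Hence $r^m|u(x)|\leq C\eta$. If $C\eta<c_1^m$, this forces $r=R(x)/4$, and \eqref{hardy} follows.
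\end{proof}

\noindent{\bf Step 2: Control on annuli.}

\begin{lemma}\label{lem:neck}
There is $\tau\in(0,1)$, with $L\tau^{p-1}\leq1$, such that the following holds. Let $z\in M$, $d_z:=d(\cdot,z)$ and $0<16a\leq b\leq r_0$. If $|u|\leq\tau d_z^{-m}$ in $\{a\leq d_z\leq b\}$, then
$$|u|\leq C\theta(z,8a)a^md_z^{-2m}+C\theta(z,b)b^{-m}\hbox{ in }\mathcal A:=\{4a\leq d_z\leq b/4\}.$$
\end{lemma}

\begin{proof}
Put $w_1:=\theta(z,8a)a^md_z^{-2m}$ and $w_2:=\theta(z,b)b^{-m}$. We may assume that $u\not\equiv0$ in $\mathcal A$, so that $w_2>0$ and $\Lambda:=\max_{\mathcal A}|u|/(w_1+w_2)\in(0,\infty)$.

Let $0\leq\chi\leq1$ be smooth, equal to $1$ in $\mathcal A$, supported in $\{2a\leq d_z\leq b/2\}$, with $|\nabla^j\chi|\leq Cd_z^{-j}$ for $j\leq2k$. At each $y$ in its support, Lemma \ref{lem:mean}(ii) applies with radius $d_z(y)/2$. Using also $|u|\leq\tau d_z^{-m}$, we get
$$|P(\chi u)|\leq\begin{cases}C\theta(z,8a)a^{-m-2k}&\hbox{in }\{2a\leq d_z\leq4a\},\\ C\theta(z,b)b^{-m-2k}&\hbox{in }\{b/4\leq d_z\leq b/2\}.\end{cases}$$
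Lemmas \ref{lem:mean}(iii) and \ref{lem:int}(i) then give, in $\mathcal A$,
$$|u|\leq C(w_1+w_2)+CI_{2k}(f_1+f_2),\qquad f_i:=\min\{\Lambda w_i,\tau d_z^{-m}\}^p.$$
Write $\Lambda w_1=\tau\nu_1^md_z^{-2m}$ and $\Lambda w_2=\tau\nu_2^{-m}$. Then $f_1=\tau^pd_z^{m-n}\min\{1,\nu_1/d_z\}^{mp}$. Since $p>1$,
$$f_1\leq\tau^p\nu_1^md_z^{-n},\qquad\int_Mf_1\leq C\tau^p\nu_1^m,\qquad f_2\leq C\tau^p(\nu_2+d_z)^{m-n}.$$
Lemma \ref{lem:int}, with $\lambda=m$ for $f_2$, yields $I_{2k}f_i\leq C\tau^{p-1}\Lambda w_i$. Thus $\Lambda\leq C+C\tau^{p-1}\Lambda$, and it suffices to take $\tau$ small.
\end{proof}

From now on, $\eta$ is fixed so that \eqref{hardy} holds and $2^mC_1\eta\leq\tau$.

\medskip\noindent{\bf Step 3: A second family of balls.} We now add the scales at which the centers of $\NN$ separate from each other. The classical farthest-point ordering (see Gonzalez \cite{gonzalez}) shows that linearly many balls suffice.

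\begin{lemma}\label{lem:branch}
There is a set $\NN'\subset M\times(0,\infty)$ with $\#\NN'\leq2\#\NN$ and the following property. If $(z,t),(y,t')\in\NN$ and $s:=t'+d(z,y)$, then some $(w,\ell)\in\NN'$ satisfies $s/4\leq\ell\leq2s$ and $d(z,w)\leq2s$.
\end{lemma}

\begin{proof}
Enumerate the distinct centers of $\NN$ as $w_1,w_2,\dots$, each $w_i$ being a center farthest from $\{w_1,\dots,w_{i-1}\}$. Let $\ell_i$ be its distance to this set, with $\ell_1:=+\infty$. The $\ell_i$ are nonincreasing. We set $\NN':=\NN\cup\{(w_i,\ell_i):i\geq2\}$.

If $t'\geq s/2$, we take $(w,\ell)=(y,t')$. Otherwise $\delta:=d(z,y)\in(s/2,s]$. Every center is at distance less than $\delta/2$ from $\{w_i:\ell_i\geq\delta/2\}$. Pick $w_i,w_j$ in this set with $d(z,w_i)<\delta/2$ and $d(y,w_j)<\delta/2$. Then $0<d(w_i,w_j)<2\delta$. The one with the larger index has $\delta/2\leq\ell<2\delta$ and lies within $3\delta/2$ of $z$.
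\end{proof}

\noindent{\bf Step 4: Control at all scales.}

\begin{proposition}\label{prop:max}
There are $N'\leq CE(u)$ points $y_i$ with $|u(y_i)|\geq1$ such that, whenever $0<r\leq r_0$ and $r^m|u(x)|\leq1$,
\begin{equation}\label{est:scales}
r^{-m}\theta(x,r)\leq C\max\left\{\beta,\ \max_i\frac{\vartheta(y_i)\,\mu(y_i)^m}{(\mu(y_i)+r+d(x,y_i))^{2m}}\right\}.
\end{equation}
\end{proposition}

\begin{proof}
{\it Choice of the points.} Since $\Theta\geq2^{-n}\eta$ on $\NN$, we can fix a constant $H\geq72$ such that
\begin{equation}\label{def:H}
\sup_{B_t(z)}|u|\geq(Ht/2)^{-m}\hbox{ for all }(z,t)\in\NN.
\end{equation}
For $(w,\ell)\in\NN'$, let $B:=\overline{B}_{H\ell}(w)$. Call $(w,\ell)$ admissible if $2H\ell\leq r_0$ and $\max_B|u|\geq(2H\ell)^{-m}$. In that case, $B$ being connected, we can choose $y\in B$ with
\begin{equation}\label{def:y}
|u(y)|=\max\big\{(2H\ell)^{-m},\ \min_B|u|\big\}.
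\end{equation}
These are the points $y_i$. They satisfy
\begin{equation}\label{weight:y}
\theta(w,H\ell)\leq C\vartheta(y).
\end{equation}
Indeed, if $\mu(y)=2H\ell$, then $B_{H\ell}(w)\subset B_{\mu(y)}(y)$. If $\mu(y)<2H\ell$, then $|u|\geq|u(y)|$ in $B\cap B_{\mu(y)}(y)$. This set contains a ball of radius $\mu(y)/4$, so $\vartheta(y)\geq c$.

\smallskip\noindent{\it Reduction to the scale $\rho:=r+R(x)$.} We have
\begin{equation}\label{red:rho}
|u(x)|\leq C\rho^{-m}\quad\hbox{and}\quad r^{-m}\theta(x,r)\leq C\rho^{-m}\theta(x,\rho).
\end{equation}
The first bound follows from \eqref{hardy} and $r^m|u(x)|\leq1$. The second is clear if $r\geq R(x)/4$. If $r<R(x)/4$, then \eqref{hardy} and Lemma \ref{lem:mean}(ii), applied with radius $R(x)/4$, give $|u|\leq CR(x)^{-m}\theta(x,R(x)/2)$ in $B_r(x)$, which proves it.

If $\rho\geq r_0$, then \eqref{est:scales} follows. We therefore assume that $\rho<r_0$, and we pick $(z,t)\in\NN$ with $R(x)=t+d(x,z)$. Then $\theta(x,\rho)\leq C\theta(z,2\rho)$. The set
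$$\mathcal D:=\{t'+d(z,y):(y,t')\in\NN\}\cup\{r_0\}$$
contains $t$ and $r_0$. So it has consecutive elements $s_1,s_2$ with $t\leq s_1\leq\rho<s_2\leq r_0$. We claim that, for some $s\in\{s_1,s_2\}$,
\begin{equation}\label{claim}
\rho^{-m}\theta(z,2\rho)\leq C\frac{\theta(z,16s)\,s^m}{(s+\rho)^{2m}}\quad\hbox{and}\quad\inf_{B_{16s}(z)}|u|\leq Cs^{-m}.
\end{equation}

\smallskip\noindent{\it Proof of the claim.} If $\rho\leq8s_1$ we take $s=s_1$, and if $s_2\leq16\rho$ we take $s=s_2$. In both cases $s\asymp\rho$ and $x\in B_{2\rho}(z)\subset B_{16s}(z)$, so \eqref{claim} follows, using \eqref{red:rho}.

Assume now that $8s_1<\rho<s_2/16$. Since $\mathcal D\cap(s_1,s_2)=\emptyset$, the triangle inequality gives $R\geq d_z/2$ in $\{2s_1\leq d_z\leq s_2/2\}$. Hence $|u|\leq\tau d_z^{-m}$ there. This gives the second part of \eqref{claim} for both values of $s$, and it allows us to apply Lemma \ref{lem:neck} with $a=2s_1$ and $b=s_2/2$. Moreover $\Theta(z,16s_1)<\eta$, because otherwise \eqref{net} would produce an element of $\mathcal D$ in $[16s_1,64s_1)\subset(s_1,s_2)$. Therefore
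$$\int_{B_{16s_1}(z)}|u|=(16s_1)^{n-m}\theta(z,16s_1)\leq C\theta(z,16s_1)s_1^m\rho^{2k}.$$
Integrating the bound of Lemma \ref{lem:neck} over the rest of $B_{2\rho}(z)$, we obtain
$$\rho^{-n}\int_{B_{2\rho}(z)}|u|\leq C\theta(z,16s_1)s_1^m\rho^{-2m}+C\theta(z,16s_2)s_2^{-m}.$$
Keeping the larger term proves the claim.

\smallskip\noindent{\it Conclusion.} If $4Hs\geq r_0$, then \eqref{red:rho} and \eqref{claim} give $r^{-m}\theta(x,r)\leq C\beta$. Otherwise $s\neq r_0$, and we let $(w,\ell)$ be given by Lemma \ref{lem:branch}. Then
$$2H\ell\leq r_0,\qquad t\leq4\ell,\qquad B_t(z)\subset B_{16s}(z)\subset B_{H\ell}(w).$$
By \eqref{def:H}, $(w,\ell)$ is admissible. By \eqref{def:y} and \eqref{claim}, the associated point $y$ satisfies $\mu(y)\asymp s$. We also have $\mu(y)+r+d(x,y)\leq C(s+\rho)$, and $\theta(z,16s)\leq C\vartheta(y)$ by \eqref{weight:y}. So \eqref{est:scales} follows from \eqref{red:rho} and \eqref{claim}.
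\end{proof}

\begin{proof}[Proof of Theorem \ref{th:max}]
Letting $r\to0$ in \eqref{est:scales} gives \eqref{est:max}. Under the additional assumptions, $u\asymp I_{2k}(Pu)$, so that $\Vert u\Vert_1\leq C\int Pu\leq C\min u$. For $x,z,y\in M$ and $r>0$, we have $d(x,y)\leq(1+d(x,z)/r)(r+d(z,y))$. Hence
$$r^{-n}\int_{B_r(z)}u\leq C\int_M(r+d(z,\cdot))^{-2m}Pu\leq C\Big(1+\frac{d(x,z)}{r}\Big)^{2m}u(x).$$
With $z=y_i$ and $r=\mu(y_i)$, this gives $\vartheta(y_i)W_{y_i}\leq Cu$.
\end{proof}

\section{Uniform pointwise control: proof of Theorem \ref{th:main}}\label{sec:strong}

Among the points $y_i$ of Proposition \ref{prop:max} with $\vartheta(y_i)\geq\eps$, we choose a maximal subfamily $z_1,\dots,z_N$ satisfying the separation condition in \eqref{est:count}. We set
$$\varrho_i:=\mu_i+d(\cdot,z_i),\qquad T_i:=\varrho_i/\mu_i\geq1,\qquad W_i:=W_{z_i},$$
so that $W_i^p=\mu_i^m\varrho_i^{-n}T_i^{-2k}$. Constants that may depend on $D$ are denoted by $C_D$, and no constant depends on $\eps$. Two points that violate the separation condition have comparable peaks. So, by maximality,
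\begin{equation}\label{discard}
W_{y_j}\leq C_D\max_iW_i\hbox{ whenever }\vartheta(y_j)\geq\eps.
\end{equation}

\noindent{\bf Step 1: An alternative.} We claim that there is a constant $A\geq1$ such that, if $A\eps\leq1$, every $x\in M$ satisfies
\begin{equation}\label{alt:1}
|u(x)|\leq C_D\max\{\beta,\max_iW_i(x)\}
\end{equation}
or
\begin{equation}\label{alt:2}
0<|u(x)|\leq C\int_{B_r(x)}d(x,\cdot)^{2k-n}|u|^p,\hbox{ where }r^m|u(x)|=A\eps.
\end{equation}
Assume that $u(x)\neq0$, define $r$ as in \eqref{alt:2}, and apply Lemma \ref{lem:mean}(i) with $l=0$ and radius $r':=\min\{r,r_0\}$. If the first term on the right is at most $|u(x)|/2$, we get \eqref{alt:2}. Otherwise, since $(r')^m|u(x)|\leq1$, we get
$$|u(x)|\leq C(r')^{-m}\theta(x,r').$$
If $r'=r_0$, this is at most $C\beta$. If $r'=r$, Proposition \ref{prop:max} gives a constant $C_2\geq1$, independent of $A$, such that either $|u(x)|\leq C_2\beta$ or, for some $j$,
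$$|u(x)|\leq C_2\frac{\vartheta(y_j)\,\mu(y_j)^m}{(\mu(y_j)+r+d(x,y_j))^{2m}}.$$
In the last case, multiplying by $r^m$ gives $A\eps\leq C_2\vartheta(y_j)$. With $A:=C_2$, we get $\vartheta(y_j)\geq\eps$, and \eqref{alt:1} follows from \eqref{discard}.

\medskip\noindent{\bf Step 2: A barrier.} In \eqref{alt:2} we have $r^{2k}=(A\eps)^{p-1}|u(x)|^{1-p}$. Hence Step 1 and \eqref{hedberg} give
\begin{equation}\label{key}
|u|^p\leq C_D\Big(\beta^p+\sum_iW_i^p\Big)+C_3\eps^{p-1}\MM(|u|^p)\hbox{ in }M.
\end{equation}
For $0<\lambda\leq\lambda_0:=\min\{1,m,\frac{k}{2p}\}$, define
$$\psi_i:=\mu_i^m\varrho_i^{-n}T_i^\lambda,\qquad\Psi_i:=W_i^p+\lambda\psi_i,\qquad\Psi:=\beta^p+\sum_i\Psi_i.$$
Lemma \ref{lem:int} gives, with constants independent of $\lambda$,
\begin{equation}\label{psi}
\MM\Psi_i\leq C\psi_i\quad\hbox{and}\quad I_{2k}\Psi_i\leq CT_i^\lambda W_i.
\end{equation}
Since $\MM$ is subadditive, $\MM\Psi\leq C_4\lambda^{-1}\Psi$ with $C_4$ independent of $N$ and $\lambda$. We now set
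$$\lambda:=2C_3C_4\eps^{p-1},$$
and we choose $\eps_0$ so that $A\eps\leq1$ and $\lambda\leq\lambda_0$ for $\eps\leq\eps_0$. The number $\Lambda:=\max_M|u|^p/\Psi$ is finite, and \eqref{key} gives $\Lambda\leq C_D+\Lambda/2$. Thus
\begin{equation}\label{barrier}
|u|^p\leq C_D\Psi\hbox{ in }M.
\end{equation}

\medskip\noindent{\bf Step 3: Truncation of the barrier.} Let $T:=N^{4/m}$. We claim that
\begin{equation}\label{source}
|u|^p\leq C_D\Big(\beta^p+\sum_if_i\Big),\hbox{ where }f_i:=\mu_i^m\varrho_i^{-n}\big(T_i^{-k}+\lambda T_i^\lambda{\bf 1}_{\{T_i\leq T\}}\big).
\end{equation}
This is \eqref{barrier} if $N=0$, and it is clear at points satisfying \eqref{alt:1}. Let $N\geq1$ and let $x$ satisfy \eqref{alt:2}. We insert \eqref{barrier} in \eqref{alt:2}. For the indices with $T_i(x)\leq T$ we use \eqref{hedberg} and the first bound in \eqref{psi}. For the others we use the second bound. We get
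$$|u(x)|\leq C_Dr^{2k}\Big(\beta^p+\sum_{T_i(x)\leq T}\psi_i(x)\Big)+C_D\sum_{T_i(x)>T}T_i(x)^\lambda W_i(x).$$
One of the two terms on the right is at least $|u(x)|/2$. If it is the first, then \eqref{source} follows from $r^{2k}\leq C\lambda|u(x)|^{1-p}$. If it is the second, H\"older's inequality gives, at $x$,
$$|u|^p\leq C_DN^{p-1}\sum_{T_i>T}\mu_i^m\varrho_i^{-n}T_i^{\lambda p-2k}\leq C_D\sum_i\mu_i^m\varrho_i^{-n}T_i^{-k},$$
because $N^{p-1}=T^{k/2}$ and $\lambda p\leq k/2$. The claim is proved.

\medskip\noindent{\bf Step 4: Conclusion.} We have $f_i\leq2T^\lambda\mu_i^m\varrho_i^{-n}$ and, using \eqref{int:rho},
\begin{equation}\label{mass}
\int_Mf_i\leq CT^\lambda\mu_i^m.
\end{equation}
Lemma \ref{lem:mean}(i) with $r=r_0$, \eqref{source} and Lemma \ref{lem:int}(i) then yield
$$|\nabla^lu|\leq C\Vert u\Vert_1+C_D\beta^p+C_DT^\lambda\sum_i\mu_i^m\varrho_i^{2k-l-n}.$$
If $\Vert u\Vert_1\leq1$, the first term is $C\beta$. Otherwise $\beta=1$ and
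$$\Vert u\Vert_1\leq\Vert u\Vert_1^p\leq C\int_M|u|^p\leq C_D+C_DT^\lambda\sum_i\mu_i^m,$$
which is controlled by the other two terms since $\varrho_i\leq C$. Finally, $T^\lambda=N^{\kappa\eps^{p-1}}$ with $\kappa:=8C_3C_4/m$. This proves \eqref{est:main}. Under \eqref{choice:eps}, $T^\lambda$ is bounded because $N\leq CE(u)$. Theorem \ref{th:main} is proved.\qed

\section{Families of solutions: proof of Theorem \ref{th:family}}\label{sec:family}

In this section, constants may depend on the family but not on $\alpha$.

\subsection{The constant term}
Let $b_\alpha:=\Vert\ua\Vert_1$ and $\Sigma_\alpha:=\sum_i\mai^m$. If $u_\infty\not\equiv0$, then $b_\alpha\leq2\Vert u_\infty\Vert_1$ for $\alpha$ large, and \eqref{est:family} follows from \eqref{est:main}. So we assume that $b_\alpha\to0$. By \eqref{est:main}, \eqref{source} and \eqref{mass}, there are functions $F_\alpha\geq0$ such that, for $l<2k$,
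\begin{equation}\label{dom}
|\nabla^l\ua|\leq Cb_\alpha+F_\alpha,\qquad|\ua|^p\leq Cb_\alpha^p+F_\alpha,\qquad\Vert F_\alpha\Vert_1\leq C\Sigma_\alpha.
\end{equation}

Suppose that $b_\alpha>0$ and $\Sigma_\alpha=o(b_\alpha)$ along a subfamily, and set $v_\alpha:=\ua/b_\alpha$. By \eqref{dom}, $v_\alpha$ is bounded in $W^{2k-1,1}$ and $P_\alpha v_\alpha\to0$ in $L^1$. So $(\Delta_g^k+1)v_\alpha$ is bounded in $L^1$. The inverse of $\Delta_g^k+1$ is compact from $L^1$ to $W^{2k-1,1}$: by \eqref{kernel} below, it is a norm limit of operators with smooth kernels. Up to extraction, $v_\alpha\to\phi$ in $W^{2k-1,1}$, with $\Vert\phi\Vert_1=1$ and $P_\infty\phi=0$. By \eqref{dom}, $\nabla^l\phi\in L^\infty$ for $l<2k$. Hence $\Delta_g^k\phi\in L^\infty$ and $\phi\in\XX$.

If $\ker P_\infty=\{0\}$, this is impossible. Thus $b_\alpha\leq C\Sigma_\alpha$, and the constant term in \eqref{est:main} is absorbed by the sum. This proves (i).

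For (ii), it suffices to show that $b_\alpha\leq C\tau_\alpha$. If this fails, then $\Vert P_\alpha-P_\infty\Vert=o(b_\alpha^{p-1})$ and $\Sigma_\alpha=o(b_\alpha^p)$ along a subfamily, and we obtain $\phi$ as above. Now \eqref{dom} shows that $|v_\alpha|^p$ is uniformly integrable. Since $P_\infty$ is symmetric,
$$\int_M|\phi|^{p+1}=\lim_{\alpha\to\infty}\int_M|v_\alpha|^{p-1}v_\alpha\phi=\lim_{\alpha\to\infty}b_\alpha^{1-p}\int_M\phi\,(P_\alpha-P_\infty)v_\alpha=0.$$
This contradiction proves (ii).

\subsection{The case of bounded energy}
Now $N_\alpha$ is bounded and all weights are at least some $\eps_1>0$. By \eqref{est:main}, $\ua$ is bounded in $W^{1,1}$, hence precompact in $L^1$. We extract so that $N_\alpha$ is constant and all the quantities below have limits.

Since $\eps_1\mai^{n-m}\leq\Vert\ua\Vert_1$, indices with $\mai\not\to0$ occur only if $u_\infty\not\equiv0$. Their terms in \eqref{est:family} are bounded, so we discard them. Boundedness of the quotient in \eqref{est:count} is an equivalence relation on the remaining indices, and equivalent indices give comparable terms. We keep one index in each class, so that this quotient tends to $+\infty$ for $i\neq j$.

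Fix $i$. Let $S_i'$ be the set of finite limits of $\mai^{-1}\exp_{\zai}^{-1}(\zaj)$ over the $j$ with $\maj=o(\mai)$. If $x=\exp_{\zai}(\mai X)$ with $X$ in a compact subset of $\rn-S_i'$, then for $j\neq i$,
$$\maj+d(x,\zaj)\geq c\big(\mai+\maj+d(\zai,\zaj)\big).$$
So, after rescaling \eqref{est:family}, all terms but the $i$-th tend to $0$. By interior elliptic estimates \cite{ADN}, the rescaled functions converge in $C^{2k-1}_{loc}(\rn-S_i')$ to a solution $U_i$ of the Euclidean equation, and
$$|\nabla^lU_i(X)|\leq C(1+|X|)^{2k-n-l}\hbox{ for }l<2k.$$
These bounds show that the singularities are removable and that $U_i\in D_k^2(\rn)\cap C^{2k}(\rn)$. The rescaled functions are locally bounded in $L^{\crit}(\rn)$, so they converge in $L^1_{loc}(\rn)$. Hence $\int_{B_1(0)}|U_i|\geq\eps_1$.

Finally, pick $X_i\notin S_i'$ with $U_i(X_i)\neq0$, and replace $\zai$ by $\exp_{\zai}(\mai X_i)$. The new scales and peaks are comparable to the old ones, and the new limits differ from the old ones by similarities. This gives (b). Whenever $\maj=o(\mai)$, we now have $d(\zai,\zaj)\geq c\mai$. Together with the divergence of the quotient in \eqref{est:count}, this gives (a). The same compactness and removability argument without rescaling gives (c), and Schauder estimates give the last assertion.\qed

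\subsection{An example with a kernel}
Let $M$ be a flat torus and $n\geq6k$, so that $p\leq2$. Let $0\leq\chi\leq1$ be a cutoff function in a flat chart, equal to $1$ near $0$. For $\mu\to0$, set
$$t:=\mu^{m/p},\qquad u:=t+\chi U_{\mu,0},\qquad h:=\frac{u^p-\Delta_g^ku}{u}.$$
Near $0$, we have $0\leq h\leq pt\,u^{p-2}\leq pt^{p-1}$. Elsewhere $u\asymp t$ and $|\Delta_g^ku|\leq Ct^p$. So $\Vert h\Vert_\infty\leq Ct^{p-1}$, and $u$ solves \eqref{eq:u} with $P=\Delta_g^k+h\to\Delta_g^k$. The energy is bounded and $u_\infty\equiv0$.

Since $\Theta(z,r)\leq Ct+C(\mu/r)^m$ for $r\leq1$, points with weights bounded below have scale $O(\mu)$. The sum of their peaks is therefore $O(t^p)$ in $L^1$, while $\Vert u\Vert_1\asymp t$. Thus \eqref{est:robert} fails, and $\tau_\alpha\asymp\Vert\ua\Vert_1$ in (ii).

\section{Concentration along a Cantor set: proof of Theorem \ref{th:sharp}}

We place peaks along a Cantor set that has dimension slightly below $m$ over a long range of scales. For $k=1$, this is the threshold dimension in the work of Schoen-Yau \cite{SY} on Kleinian groups. Superposing peaks and absorbing the error in a coefficient is a known device, see Taliaferro \cite{taliaferro} and Du-Yang \cite{DY}. The point here is to make the nonlinearity multiply the mass by a factor $1+c\eps^{p-1}$ per generation, on average, while the weights at these scales stay below $\eps$.

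We first work in $\rn$. Constants $c,C$ depend only on $n,k$. We use three parameters, chosen in this order: $\Lambda\geq1$, then $A$ large, then $\lambda\in(0,1)$ small. In Steps 1 to 3, $c$ and $C$ do not depend on them. The family will be indexed by an integer $J\to+\infty$.

\medskip\noindent{\bf Step 1: The cubes.} Fix $\gamma\in(2^{-n/2},1)$ close to $2^{-n/2}$, and then an integer $n_0$, such that
\begin{equation}\label{gamma}
2^{n+1}\big(\gamma^22^{2nj/m}\big)^{n_0}\leq\tfrac12\hbox{ for all integers }j\hbox{ with }0\leq2j<m.
\end{equation}
Let $J':=(1+n_0)J$. Set $\gamma_i:=1+\lambda$ for $0\leq i<J$ and $\gamma_i:=\gamma$ for $J\leq i<J'$. Define $\ell_0:=1$ and $\ell_{i+1}^m:=\ell_i^m/(2^n\gamma_i)$. The ratios $\ell_{i+1}/\ell_i$ stay in a fixed compact subset of $(0,1/2)$.

The cube of level $0$ is $Q_0:=[0,1]^n$. A cube $Q$ of level $i<J'$ has side $\ell_Q:=\ell_i$ and has $2^n$ children: the closed cubes of side $\ell_{i+1}$ concentric with its dyadic subcubes. The children are at distance at least $c\ell_i$ from each other and from $\partial Q$. Cubes of level $J'$ are called leaves. We let $\Omega_Q$ be $Q$ minus its children, with $\Omega_Q:=Q$ for a leaf. The sets $\Omega_Q$ form a partition of $Q_0$. We fix $\zeta_0\in C_c^\infty(\hbox{int}\,Q_0)$, with $0\leq\zeta_0\leq1$, equal to $1$ within distance $c$ of the children of $Q_0$ for all $\lambda$.

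\medskip\noindent{\bf Step 2: An ansatz.} Let $\mathcal K:=\{\phi\in L^\infty(Q_0):\Lambda^{-1}\leq\phi\leq\Lambda\}$ and $\phi\in\mathcal K$. Then
$$\phi_Q:=\ell_Q^{-n}\int_{\Omega_Q}\zeta_0\phi\in[c_0/\Lambda,\Lambda]$$
for some $c_0=c_0(n,k)\in(0,1)$. We define amplitudes by
$$a_{Q_0}:=\lambda^{\frac{1}{p-1}},\qquad a_{Q'}:=\gamma_i\,a_Q\big(1-\phi_Qa_Q^{p-1}\big)$$
when $Q'$ is a child of a cube $Q$ of level $i$. For $\lambda$ small,
\begin{equation}\label{amp}
\frac{1}{4\Lambda}\leq\frac{a_Q^{p-1}}{\lambda}\leq\frac{2\Lambda}{c_0}\hbox{ for all }Q\hbox{ of level at most }J.
\end{equation}
Indeed, on passing to a child, $y:=a_Q^{p-1}/\lambda$ is multiplied by $[(1+\lambda)(1-\lambda\phi_Qy)]^{p-1}$. In the range \eqref{amp}, this factor lies in $[1/2,2]$. It is at most $1$ if $y\geq\Lambda/c_0$, and at least $1$ if $y\leq1/(2\Lambda)$. So \eqref{amp} propagates. Beyond level $J$ we have $\gamma a_Q/2\leq a_{Q'}\leq\gamma a_Q$. In particular, $\bar a:=\max_Qa_Q$ is as small as we wish, uniformly in $J$ and $\phi$.

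Set $b_Q:=a_Q\ell_Q^{-m}$ and $w_Q:=a_Q\ell_Q^m$. Since $2^n\gamma^2>1$, for $\lambda$ small we have
\begin{equation}\label{rec}
1+c\leq\frac{b_{Q'}}{b_Q}=2^n\gamma_i^2\big(1-\phi_Qa_Q^{p-1}\big)\leq C,\qquad2^nw_{Q'}=w_Q\big(1-\phi_Qa_Q^{p-1}\big).
\end{equation}
For a leaf $Q$ with center $z_Q$, let $\mu_Q:=w_Q^{1/m}=a_Q^{1/m}\ell_Q$ and $U_Q:=U_{\mu_Q,z_Q}$. For $\lambda$ small, the core $B_{2A\mu_Q}(z_Q)$ lies in $Q$. Sums involving $z_Q$ or $U_Q$ run over the leaves. Fix $\chi\in C_c^\infty(B_2(0))$ with $0\leq\chi\leq1$ and $\chi=1$ in $B_1(0)$. We define
$$\zeta:=\zeta_0-\sum\chi\Big(\frac{\cdot-z_Q}{A\mu_Q}\Big),\qquad\omega:=\begin{cases}b_Q^p&\hbox{in }\Omega_Q,\ Q\hbox{ not a leaf},\\ b_QU_Q^{p-1}&\hbox{in }\Omega_Q,\ Q\hbox{ a leaf},\end{cases}$$
$$f:=\zeta\omega\phi,\qquad u:=\sum U_Q+C_{n,k}|\cdot|^{-2m}*f,\qquad\mathcal T\phi:=\frac{u^p-\sum U_Q^p}{\omega}\hbox{ in }Q_0.$$
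Here $f$ is extended by $0$, and $C_{n,k}|\cdot|^{-2m}$ is the positive fundamental solution of $\Delta_\xi^k$.

\medskip\noindent{\bf Step 3: A fixed point.} For $A$ large and $\lambda$ small, we have
\begin{equation}\label{local}
\int_{\Omega_Q}|x-y|^{-2m}f(y)\,dy\leq b_Q\hbox{ for all }Q\hbox{ and all }x\in\rn.
\end{equation}
Indeed, if $Q$ is not a leaf, the integral is at most $C\Lambda a_Q^{p-1}b_Q$. In a leaf, $f\leq C\Lambda b_Q\mu_Q^{2k}(A\mu_Q+|\cdot-z_Q|)^{-4k}$. The potential of this radially decreasing function is largest at $z_Q$, where it is at most $C\Lambda A^{-2k}b_Q$.

Let $\nu:=f\,dx+\sum w_Q\delta_{z_Q}$. Then
\begin{equation}\label{nu}
w_Q\leq\nu(Q)\leq Cw_Q\hbox{ for all }Q.
\end{equation}
For leaves, this follows from \eqref{local}. It passes to parents with the same constant, because \eqref{rec} says that $w_Q=\int_{\Omega_Q}f+2^nw_{Q'}$.

Let $U_*:=\max U_Q$. We claim that, in $\Omega_Q$,
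\begin{equation}\label{size}
u-U_*\asymp b_Q,\qquad u\asymp\begin{cases}b_Q&\hbox{if }Q\hbox{ is not a leaf},\\ U_Q&\hbox{if }Q\hbox{ is a leaf}.\end{cases}
\end{equation}
Let $x\in\Omega_Q$, and let $Q_0\supset Q_1\supset\dots\supset Q_i=Q$ be the chain of cubes leading to $Q$. By \eqref{local} and \eqref{rec}, the restrictions of $f$ to the sets $\Omega$ attached to $Q$, to its parent and to its children contribute at most $Cb_Q$ to $u(x)$. We remove these parts from $\nu$, as well as the atom at $z_Q$ if $Q$ is a leaf. What remains of $\nu$ in $Q_l-Q_{l+1}$ (in $Q$ if $l=i$) is at distance at least $c\ell_l$ from $x$. By \eqref{nu} and \eqref{rec}, it contributes at most $C\sum_{l\leq i}b_{Q_l}\leq Cb_Q$. So $u(x)\leq Cb_Q$, or $u(x)-U_Q(x)\leq Cb_Q$ if $Q$ is a leaf.

Conversely, some child of $Q$ (of its parent if $Q$ is a leaf) does not contain a given leaf realizing $U_*(x)$. By \eqref{nu}, this child contributes at least $cb_Q$ to $u(x)-U_*(x)$. Since $U_Q\geq cb_Q$ in a leaf $Q$, this proves \eqref{size}.

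We have $U_*^p\leq\sum U_Q^p\leq U_*^{p-1}u$ and $U_*\leq u$, so that
\begin{equation}\label{diff}
u^p-\sum U_Q^p\asymp u^{p-1}(u-U_*)\asymp\omega\hbox{ in }Q_0.
\end{equation}
Thus $C_*^{-1}\leq\mathcal T\phi\leq C_*$ with $C_*=C_*(n,k)$. We now fix $\Lambda:=C_*$ and then $A$, so that $\mathcal T(\mathcal K)\subset\mathcal K$ for all small $\lambda$ and all $J$. For fixed $\lambda$ and $J$, the map $\mathcal T$ is continuous for the $L^\infty$ norm, and the functions $\mathcal T\phi$ are uniformly Lipschitz in each $\Omega_Q$. Schauder's theorem gives a fixed point. For this $\phi$ we have $f=\zeta(u^p-\sum U_Q^p)$. Hence $u$ is smooth and positive, and
\begin{equation}\label{eq:constr}
\Delta_\xi^ku+hu=(1-q)u^p\hbox{ in }\rn,
\end{equation}
where
$$h:=(1-\zeta_0)\frac{u^p-\sum U_Q^p}{u}\geq0,\qquad q:=(\zeta_0-\zeta)\frac{u^p-\sum U_Q^p}{u^p}\in[0,1].$$

\medskip\noindent{\bf Step 4: The coefficients.} The function $q$ is supported in the cores. In the core of $Q$, we have $u\asymp\mu_Q^{-m}$, and $q\leq Cb_Q\mu_Q^m=Ca_Q^2$ by \eqref{diff}. For a leaf, $a_Q\leq\gamma^{n_0J}$ and $\ell_Q^{-m}\leq2^{(n+1)J}(2^n\gamma)^{n_0J}$. So \eqref{gamma} gives
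\begin{equation}\label{small}
a_Q^2\mu_Q^{-2j}=a_Q^{2-2j/m}\ell_Q^{-2j}\leq2^{-J}\hbox{ for }0\leq2j<m.
\end{equation}
In particular $q\leq C2^{-J}$. For $1\leq j\leq k$, the function $\Delta_\xi^{k-j}u$ is a positive multiple of $|\cdot|^{2j-n}*(\sum U_Q^p+f)$. It is therefore at least $c\mu_Q^{2j-mp}$ in the core of $Q$. If $n>2k+4j$, that is if $2j<m$, then \eqref{eq:constr} and \eqref{small} give
\begin{equation}\label{eq:exact}
\Delta_\xi^ku+q_j\Delta_\xi^{k-j}u+hu=u^p,\qquad0\leq q_j:=\frac{qu^p}{\Delta_\xi^{k-j}u}\leq C2^{-J}.
\end{equation}
For fixed $\lambda$ and large $J$, the quantities $\mu_Q^{-1}$, $f$, $u$, $u^{-1}$ and $|\nabla u|$ are at most $C^J$ in $Q_0$. Hence $|\nabla q|+|\nabla(qu^{p-1})|\leq C^J$. By interpolation, there is $\sigma=\sigma(n,k)\in(0,1)$ such that $q\to0$ in $C^{0,\sigma}$, and $q_k=qu^{p-1}\to0$ in $C^{0,\sigma}$ if $n>6k$.

We now identify $\mathbb{S}^n$ minus a point with $\rn$ by stereographic projection. We set $\varphi:=(2/(1+|x|^2))^m$ and $\tilde v:=v/\varphi$. The conformal covariance of $P_0$ (see \cite{GJMS} and \cite[Proposition 7.9]{FG}) reads $P_0\tilde v=\varphi^{-p}\Delta_\xi^kv$. So \eqref{eq:constr} becomes
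$$P_0\tilde u+\hat h\tilde u=(1-q)\tilde u^p,\qquad\hat h:=(1-\zeta_0)\frac{\tilde u^p-\sum\tilde U_Q^p}{\tilde u}.$$
The functions $(\mu^2+|x-y|^2)/(1+|x|^2)$ are smooth on $\mathbb{S}^n$, uniformly for $y\in Q_0$ and $0\leq\mu\leq1$, and they are bounded below where $|x-y|\geq c$. Moreover, $f\leq Ca_{Q_0}$ in $\Omega_{Q_0}$ and $\nu(Q_0)\asymp a_{Q_0}$. It follows that $\tilde u$ is smooth on $\mathbb{S}^n$ and that, on the support of $1-\zeta_0$,
\begin{equation}\label{outer}
\tilde u\asymp a_{Q_0},\qquad|\nabla\tilde u|\leq Ca_{Q_0},\qquad|\nabla\tilde U_Q|\leq C\tilde U_Q.
\end{equation}
So $\Vert\hat h\Vert_{C^1}\leq C\lambda$, and $\hat h$ converges in $C^{0,\sigma}$ along a sequence $J\to\infty$. The functions $\tilde u$, $\hat h$ and $1-q$ along this sequence are our $\ua$, $h_\alpha$ and $K_\alpha$. The two variants with $K_\alpha\equiv1$ come in the same way from \eqref{eq:exact}, with $j=k$ and $j=1$.

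\medskip\noindent{\bf Step 5: The lower bound.} By \eqref{size}, $\int_{\Omega_Q}u^{\crit}$ is comparable to $1$ for a leaf, and is at most $C$ otherwise. With \eqref{outer}, we get
$$E:=E(\tilde u)\asymp2^{nJ'}.$$
Let $\delta:=(1+\lambda)^{-J/2}$, and let $\bar w$ be the largest $w_Q$ over the leaves. At level $J$ we have $w_Q\leq\ell_J^m=2^{-nJ}\delta^2$. So \eqref{rec} gives $\bar w\leq2^{-nJ'}\delta^2\leq C\delta^2/E$.

We claim that $\nu(B_t(x))\leq C(\bar at^m+\bar w)$ for all $x$ and $t>0$. Let $i$ be the first level with $\ell_i\leq t$, or $i:=J'$ if there is none. The ball meets at most $C$ cubes of level $i$, and these are handled by \eqref{nu}. Outside these cubes, $f\leq\Lambda\bar a^pt^{m-n}$. This proves the claim. It follows that
$$r^{m-n}\int_{B_r(x)}u\leq Cr^m\int(r+|x-y|)^{-2m}\,d\nu(y)\leq C\bar a+C\bar wr^{-m}.$$
The stereographic projection is bi-Lipschitz on $Q_0$, and $\tilde u\leq C\bar a$ outside $Q_0$. Hence the same bound holds for $\tilde u$ on geodesic balls of radius $r\leq1$.

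Given $\eps\in(0,1)$, we choose $\lambda:=c\eps^{p-1}$, with $c$ so small that the previous steps apply and that $C\bar a\leq\eps/2$ in this bound. This is possible by \eqref{amp}. Then every $\eps$-concentration point $z$ of $\tilde u$ satisfies
$$\mu(z)^m\leq\frac{C\bar w}{\eps}\leq\frac{C\delta^2}{\eps E}.$$
Since $\ell_J^m\leq\delta\leq1$, there is a cube $Q$ of level at most $J$ with $\ell_Q^m\asymp\delta$. By \eqref{amp} and \eqref{size}, $\tilde u\geq c\eps/\delta$ in $\Omega_Q$. On the other hand, the average of $W_z$ over $\Omega_Q$ is at most $C\mu(z)^m\ell_Q^{-2m}\leq C/(\eps E)$. Averaging the inequality $\tilde u\leq C_\alpha(1+\sum_iW_{z_i})$ over $\Omega_Q$, we obtain
$$C_\alpha\Big(1+\frac NE\Big)\geq c\,\eps^2(1+\lambda)^{J/2}.$$
Since $E\asymp2^{n(1+n_0)J}$, this gives \eqref{est:lower} for $J$ large. Theorem \ref{th:sharp} is proved.\qed

\section{A mean value Lemma}\label{sec:lemma}

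It remains to prove Lemma \ref{lem:mean}. Let $\LL:=\Delta_g^k+1$. Its inverse is a pseudodifferential operator of order $-2k>-n$. So its kernel $\Gamma$ is smooth off the diagonal and satisfies (see \cite[Chapter VI, \S4]{stein})
\begin{equation}\label{kernel}
|\nabla_x^i\nabla_y^j\Gamma(x,y)|\leq C_{i,j}\,d(x,y)^{2k-n-i-j}\hbox{ for all }i,j\geq0.
\end{equation}
All radii below are smaller than $1$ and than half the injectivity radius.

\medskip\noindent{\bf Step 1: Proof of (i) for $\LL$.} We have $\nabla^lv(x)=\int_M\nabla_x^l\Gamma(x,\cdot)\LL v$. Let $\chi$ be a cutoff function equal to $1$ in $B_{r/2}(x)$, supported in $B_r(x)$, with $|\nabla^j\chi|\leq Cr^{-j}$. The function $\LL[(1-\chi)\nabla_x^l\Gamma(x,\cdot)]$ is supported in $B_r(x)$ and, by \eqref{kernel}, is bounded by $Cr^{-n-l}$. Splitting the integral with $\chi$ and integrating by parts gives
\begin{equation}\label{mean:0}
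|\nabla^lv(x)|\leq Cr^{-n-l}\int_{B_r(x)}|v|+C\int_{B_r(x)}d(x,\cdot)^{2k-l-n}|\LL v|.
\end{equation}

\medskip\noindent{\bf Step 2: Proof of (i).} Fix $x,r,l$. In $B:=B_r(x)$, set
$$\delta:=r-d(x,\cdot),\qquad\Phi:=d(x,\cdot)^{2k-l-n},\qquad Y:=\int_B(\delta/r)^{2k}\Phi\,|\LL v|<\infty.$$
For $y\in B$, we apply \eqref{mean:0} at $y$, with radius $\delta(y)/2$, to each derivative of order less than $2k$. This gives
$$|\LL v(y)|\leq|Pv(y)|+C\int_{B_{\delta(y)/2}(y)}\Big(\delta(y)^{1-2k-n}|v(w)|+d(y,w)^{1-n}|\LL v(w)|\Big)dv_g(w).$$
In this integral, $\delta(w)\asymp\delta(y)$ and $y\in B_{\delta(w)}(w)$. For all $t>0$ we have $\int_{B_t(w)}\Phi\leq Ct^n(t+d(x,w))^{2k-l-n}$. Since $\delta(w)+d(x,w)=r$, this and \eqref{hedberg} give
$$\int_{B_{\delta(w)}(w)}\Phi\leq C\delta(w)^nr^{2k-l-n},\qquad\int_{B_{\delta(w)}(w)}d(\cdot,w)^{1-n}\Phi\leq Cr\,\Phi(w).$$
We multiply the bound for $|\LL v(y)|$ by $(\delta(y)/r)^{2k}\Phi(y)$ and integrate over $B$. By Fubini's theorem,
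$$Y\leq\int_B\Phi\,|Pv|+Cr^{1-n-l}\int_B|v|+CrY.$$
The last term is absorbed when $r\leq r_1$, for some $r_1=r_1(M,g,k,L)>0$. Then \eqref{mean:0}, with radius $r/2$, gives (i) for $r\leq r_1$.

\medskip\noindent{\bf Step 3: Proof of (ii).} We may assume that $v\not\equiv0$ in $B$. Let $y$ maximize $\delta^n|v|$ in $B$. For $0<s\leq1/2$, we have $|v|\leq2^n|v(y)|$ in $B_{s\delta(y)}(y)$. So (i) gives
$$|v(y)|\leq C(s\delta(y))^{-n}\int_B|v|+Cs^{2k}|v(y)|.$$
Taking $s$ small yields $|v|\leq Cr^{-n}\int_B|v|$ in $B_{r/2}(x)$. Now (i), with radius $r/2$, gives (ii).

\medskip\noindent{\bf Step 4: Proof of (iii).} By (i) with radius $r_1$, we have $|v|\leq C\Vert v\Vert_1+CI_{2k}|Pv|$. If $v$ is supported in a ball of radius $r_0$, integration over this ball gives $\Vert v\Vert_1\leq Cr_0^n\Vert v\Vert_1+C\Vert Pv\Vert_1$. We fix $r_0\leq r_1$ so small that $Cr_0^n\leq1/2$. Then $\Vert v\Vert_1\leq C\Vert Pv\Vert_1\leq CI_{2k}|Pv|$ everywhere in $M$, and (iii) follows.\qed

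\end{document}
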